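\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\rd{\mathbb{R}^d}
\def\cM{\mathcal{M}}

\begin{document}

\title[Sharp bounds for the radius of analyticity]{Sharp lower bounds on the radius of spatial analyticity for semilinear symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semilinear symmetric hyperbolic systems with analytic coefficients and data, Cappiello, D'Ancona and Nicola bounded the radius of spatial analyticity from below by $ce^{-AJ(t)}$, where $J(t)=\int_0^t(1+\|u\|_{L^\infty}^{p-1})$. We prove that, up to a factor $e^{C\sqrt{J(t)}}$, the radius is at least the length scale determined by the principal part and by any one H\"older norm of the solution, and we find the best constant in this factor.

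For constant coefficients and solutions bounded in a H\"older space, the resulting bound is $e^{-C\sqrt t}$. This rate is attained by an autonomous polynomial system, so the expected algebraic lower bound is false in general.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the speed at which a smooth solution of a semilinear system can lose its analyticity. That analyticity lasts as long as the classical solution does is a theorem of Alinhac and M\'etivier \cite{AM}; see also \cite{KN}. Lower bounds for the width $\rho(t)$ of the largest strip $\{x+iy\in\C^d:|y|<\rho(t)\}$ to which $u(t,\cdot)$ extends holomorphically go back to Kato and Masuda \cite{KM}. For symmetric hyperbolic systems with a polynomial nonlinearity of degree $p$, Cappiello, D'Ancona and Nicola \cite{CDN} obtained
\begin{equation}\label{old}
\rho(t)\geq \epsilon_0e^{-AJ(t)},\qquad J(t)=\int_0^t\big(1+\|u(\sigma)\|_{L^\infty}^{p-1}\big)\,d\sigma,
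\end{equation}
with an unspecified constant $A$. In \cite[Example 5.1]{CDN} they state the expectation that the decay is algebraic when the coefficients are constant.

Algebraic bounds are indeed known for many particular equations, for which one can use a conservation law or a gain of derivatives in the nonlinear term; see for instance \cite{BC,BGK,ST}. Guo and Titi \cite{GT} derive them for $\Box u+u+f(t,x,u)=0$ from polynomial bounds on a Sobolev norm. If $f$ depends also on the first derivatives of $u$, which is the situation of a first order system, their bound is again of exponential type. So are the bounds of \cite{CN,KV} for the Euler equations. For general semilinear systems we know of no bound better than \eqref{old}, even for constant coefficients and solutions with bounded Sobolev norms.

We begin with differential operators and polynomial nonlinearities. Pseudodifferential operators, analytic nonlinearities and arbitrary moduli of continuity are covered by Theorem \ref{general}. Consider
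\begin{equation}\label{eq}
\partial_tu+iA_0(D)u+\sum_{j=1}^dA_j(t,x)\partial_ju+B(t,x)u=F(t,x,u),\qquad u(0)=u_0,
\end{equation}
where $u$ takes values in $\C^n$ and the matrices $A_0(\xi)$ and $A_j(t,x)$ are Hermitian. The function $F(t,x,w)$ is a polynomial in $(w,\bar w)$ of degree at most $p$, $p\geq2$, vanishing at $w=0$. We assume that $A_0$ is smooth. The matrices $A_j$, $B$ and the coefficients of $F$ are continuous in $(t,x)$, and their derivatives $\partial_x^\alpha$ are bounded by $C^{|\alpha|+1}\alpha!$ on $[0,\infty)\times\rd$.

We write $\|\cdot\|$ for the $L^2$ norm, and $\nabla^jf$ for the array of all $d^j$ derivatives of order $j$, with the Euclidean norm. Throughout the paper $I\subset[0,\infty)$ is an interval containing $0$, and $u$ is a solution such that
\begin{equation}\label{data}
u\in C^1(I;H^s(\rd))\ \text{ for all }s,\qquad \|\nabla^ju_0\|\leq C^{j+1}j!\ \text{ for all }j\geq0 .
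\end{equation}

We shall estimate a quantity which is smaller than $\rho(t)$. Let $r(t)$ be the supremum of the $r\in(0,1]$ such that, for every $\sigma\leq t$, $u(\sigma)$ extends holomorphically to $|y|<r$ and is bounded there by $2(1+\|u(\sigma)\|_{L^\infty})$.

Two rates enter the estimate, one for the growth of frequencies and one for the growth of amplitudes. Let $\lambda(t)$ and $\mu(t)$ be the least nonnegative numbers such that
\begin{gather*}
-\sum_{j,l}\xi_j\xi_l\,\partial_lA_j(t,x)\leq\lambda(t)|\xi|^2,\\
\Re\Big\langle\Big(D_wF(t,x,su(t,x))-B(t,x)+\frac12\sum_j\partial_jA_j(t,x)\Big)v,v\Big\rangle\leq\mu(t)|v|^2
\end{gather*}
for all $x,\xi\in\rd$, $v\in\C^n$, $s\in[0,1]$. For $\theta>0$ let $C^\theta$ be the usual H\"older space (for integer $\theta$, the space of functions with bounded continuous derivatives up to order $\theta$). Set
\[
M(t)=\int_0^t\mu,\qquad
\Lambda_\theta(t)=\sup_{0\leq\sigma\leq t}\ e^{\int_\sigma^t\lambda}\Big(1+\frac{\|u(\sigma)\|_{C^\theta}}{1+\|u(\sigma)\|_{L^\infty}}\Big)^{1/\theta}.
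\]

\begin{theorem}\label{main}
For every $\theta>0$ there are $c>0$, depending on $\theta$, the equation and $u_0$, and $C>0$, depending only on $\theta$ and $d$, such that for all $t\in I$
\begin{equation}\label{new}
\rho(t)\geq r(t)\geq\frac{c}{(1+J(t))^{C}\Lambda_\theta(t)}\exp\left(-\sqrt{\frac{2\log2}{\theta}\Big(M(t)+\frac d2\log\Lambda_\theta(t)\Big)}\right).
\end{equation}
For no value of $\theta$ or $d$ can $2\log2$ be replaced by a smaller number.
\end{theorem}

The $H^s$ energy estimate and Moser's inequality \cite[Chapter 13, \S3]{T} give $\|u(t)\|_{H^s}\leq C_s\|u_0\|_{H^s}e^{C_sJ(t)}$. Since $\lambda$ is bounded and $\mu\leq CJ'$, it follows that
\begin{equation}\label{crude}
M(t)+\log\Lambda_\theta(t)\leq AJ(t)+C,
\end{equation}
with $A$ independent of $u_0$. Thus \eqref{new} always implies \eqref{old}, up to the value of the prefactor. Its main point is that the amplification $M(t)$ appears only under a square root. Here are some consequences.

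\begin{corollary}\label{cor}
Assume that $A_1,\dots,A_d$ do not depend on $x$. Then
\begin{equation}\label{twosided}
c\,\Lambda_1(t)\leq \frac1{r(t)}\leq C\Lambda_1(t)\,e^{C\sqrt{J(t)}},\qquad t\in I.
\end{equation}
If moreover $I=[0,\infty)$ and $u$ is bounded, the following holds as $t\to\infty$.
\begin{enumerate}
\item[(i)] If the family $\{u(t)\}_{t\geq0}$ is uniformly equicontinuous, then $r(t)\geq e^{-o(t)}$.
\item[(ii)] If $\|u(t)\|_{C^\theta}$ grows at most polynomially and $\bar\mu=\limsup M(t)/t$, then
\[
\limsup\, t^{-1/2}\log(1/r(t))\leq\sqrt{2\bar\mu\log 2/\theta}.
\]
\item[(iii)] If every Sobolev norm grows at most polynomially, then $r(t)\geq e^{-o(\sqrt t)}$.
\item[(iv)] If $\|\nabla^ju(t)\|\leq C^{j+1}j!^s$ for some $s\geq1$ and all $j,t$, then $r(t)\geq t^{-C}$. The same is true in case {\rm(ii)} if $M(t)=O(\log^2t)$.
\end{enumerate}
\end{corollary}

By \eqref{twosided}, for each solution of such a system the exponential rate of decay of $r(t)$, on the scale $J(t)$, is exactly the rate of growth of $\Lambda_1$, that is, of the normalized gradient. As in \cite{CDN}, our setting includes the Schr\"odinger equation with analytic magnetic potential $(a_j)$ and electric potential $V$, for which $A_0(D)=-\Delta$ and $A_j=2a_j$. The potential $V$ does not contribute to $\lambda$, so Corollary \ref{cor} applies whenever $a_j=0$.

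The next theorem shows that the rates in (i)--(iii) cannot be improved in the scale $e^{-t^\alpha}$, and that the constant in (ii) is sharp.

\begin{theorem}\label{sharp}
Let $d\geq1$, $a>1$, $\gamma>0$. There is a system of nine equations $\partial_tu=F(u)$, where $F$ is a polynomial in $u$ with constant coefficients and monomials of degrees $2,3,4$, which has a bounded global solution satisfying \eqref{data} and
\[
\liminf_{t\to\infty}\frac{\log(1/\rho(t))}{t^{1/a}}\geq\frac{\log2}{\pi},\qquad
\limsup_{t\to\infty}\frac{M(t)}t\leq\frac{\gamma\log2}{a\pi^2}.
\]
The family $\{u(t)\}_{t\geq0}$ is uniformly equicontinuous. It is bounded in $C^\theta\cap H^\theta$ for every $\theta<\gamma$ if $a=2$, and for every $\theta$ if $a>2$.
\end{theorem}

These systems belong to the class of \cite{CDN}. Hence there is no algebraic lower bound for constant coefficients, even if all Sobolev norms stay bounded.

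The square root has the following heuristic explanation. If $u$ is bounded in $C^\theta$, its component at frequency $2^j$ has size at most $2^{-j\theta}$. A quadratic term produces from it a component of size $2^{-2j\theta}$ at frequency $2^{j+1}$. This has to be amplified by about $2^{j\theta}$ before the next doubling can take place under the same conditions. Thus $k$ doublings require $e^{M}\approx2^{\theta k^2/2}$.

The proof has two steps. We first estimate $\|\nabla^ku\|$ with the precise dependence on $k$, and use this for $k\approx\sqrt M$. The tool is a refinement of the pointwise interpolation inequality of Maz'ya and Shaposhnikova \cite{MS}. We then control all higher derivatives at a polynomial cost. This second step is an induction on the order with a shrinking radius, as in \cite{CDN}, combined with classical majorant sequences, cf.\ \cite{AM}.

\section{Statement and proof of the main result}
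We now replace \eqref{eq} by
\begin{equation}\label{eq2}
\partial_tu+iA_0(D)u+A(t,x,D)u=F(t,x,u),
\end{equation}
and keep the assumption \eqref{data}. For a matrix $X$ put $\Re X=(X+X^*)/2$. We assume that
\begin{gather}
|\partial_x^\alpha\partial_\xi^\beta A(t,x,\xi)|\leq C_\beta C^{|\alpha|}\alpha!\langle\xi\rangle^{1-|\beta|},\qquad |\Re A(t,x,\xi)|\leq C,\label{symb}\\
\Re\big(i\xi\cdot\nabla_xA(t,x,\xi)\big)\leq\lambda(t)|\xi|^2+C\langle\xi\rangle,\qquad 0\leq\lambda(t)\leq C,\label{lam}
\end{gather}
with $\lambda$ measurable. The function $F$ is smooth in $(x,w)\in\rd\times\R^{2n}$ and $F(t,x,0)=0$. We assume that there are continuous functions $h(t)\geq1$ and $m(t)\geq\max\{1,\|u(t)\|_{L^\infty}\}$ such that
\begin{equation}\label{F}
|\partial_x^\alpha D_w^qF(t,x,w)|\leq C^{|\alpha|+q}\alpha!\,q!\,h(t)\,m(t)^{1-q},\qquad q\geq1,\quad |w|\leq\|u(t)\|_{L^\infty}.
\end{equation}
Finally, $\mu\geq0$ is a locally bounded measurable function with
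\begin{equation}\label{mu}
\Re\big(D_wF(t,\cdot,su(t))v-A(t,x,D)v,\,v\big)\leq\mu(t)\|v\|^2,\qquad v\in H^1,\ s\in[0,1].
\end{equation}
By the symbolic calculus, $\mu=Ch$ is always admissible. We set
\[
J(t)=\int_0^th,\qquad M(t)=\int_0^t\mu,\qquad \Gamma(t)=\exp\int_0^t\lambda,
\]
and define $r(t)$ as before, with the bound $2m(\sigma)$ on the extension. The setting of the Introduction is the case $m=1+\|u\|_{L^\infty}$, $h=1+\|u\|_{L^\infty}^{p-1}$. If $u$ is bounded and $F=F(w)$ is any real analytic function vanishing at $0$, then $m$ and $h$ can be taken constant.

Regularity will be measured by the error of best approximation
\[
E(f,K)=\inf\big\{\|f-g\|_{L^\infty}:\ g\in L^\infty,\ \operatorname{supp}\hat g\subset\{|\xi|\leq K\}\big\}.
\]
In Sections 2--4, unless otherwise stated, constants $C,C_0,C_1,\dots$ depend only on $d$, $n$ and the constants in \eqref{data} and \eqref{symb}--\eqref{F}. Exponents $\nu,\nu_0,\nu_1,\dots$ depend only on $d$.

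\begin{theorem}\label{general}
There exist $C_0$ and $\nu$ with the following property. Let $T\in I$, let $k\geq d+2$ be an integer, and let $0<\delta\leq(C_0k^\nu)^{-1}$. Suppose that $1\leq K_1\leq\dots\leq K_k$ satisfy
\begin{equation}\label{H}
E\big(u(t),\Gamma(t)K_j\big)\leq\delta\,2^{-j}m(t),\qquad 0\leq t\leq T,\quad 1\leq j\leq k.
\end{equation}
Then
\begin{equation}\label{concl}
\frac1{r(T)}\leq\frac{1+J(T)}{\delta^{9}}\Big(e^{M(T)+C_0k^\nu\delta J(T)}\,\Gamma(T)^kK_1\cdots K_k\Big)^{\frac1{k-d/2}}.
\end{equation}
\end{theorem}

Put $X_l(t)=\|\nabla^lu(t)\|$. The theorem rests on two propositions, which are proved in the next two sections.

\begin{proposition}\label{sob}
There exist $C_1$ and $\nu_1$ such that, if $k\geq2$, $0<\delta\leq(C_1k^{\nu_1})^{-1}$ and $1\leq K_1\leq\dots\leq K_k$ satisfy \eqref{H}, then
\[
X_l(t)\leq C_1e^{M(t)+C_1k^{\nu_1}\delta J(t)}\big(\delta^{-2}\Gamma(t)\big)^lK_1\cdots K_l,\qquad 0\leq l\leq k,\quad 0\leq t\leq T.
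\]
\end{proposition}

\begin{proposition}\label{ana}
There exist $C_2$ and $\nu_2$ with the following property. Let $k\geq d+2$, $R\geq1$, and let $\eta>0$ be a Lipschitz function on $[0,T]$ such that
\[
\eta'\geq\mu\eta,\qquad \eta(0)R^k\geq1,\qquad \eta\,(\Gamma R)^{d/2}\leq1 .
\]
If $X_l\leq\eta\,(\Gamma R)^{\max\{l,k\}}$ on $[0,T]$ for $0\leq l\leq2k$, then
\[
1/r(T)\leq C_2k^{\nu_2}(1+J(T))\Gamma(T)R .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\nu=\max\{\nu_1,\nu_2\}$ and $C_0\geq\max\{4,2^\nu C_1,C_2\}$ large. Put $\Theta=M+C_0k^\nu\delta J$, and define $R_0\geq1$ and $\eta_0$ by
\[
R_0^{k-d/2}=e^{\Theta(T)}\Gamma(T)^{d/2}K_1\cdots K_k,\qquad \eta_0(t)=e^{\Theta(t)}K_1\cdots K_kR_0^{-k}.
\]
Then $\eta_0(\Gamma R_0)^{d/2}\leq1$ on $[0,T]$, and Proposition \ref{sob} gives $X_k\leq C_1\delta^{-2k}\eta_0(\Gamma R_0)^k$. The Cauchy--Schwarz inequality on the Fourier side gives $E(u,K)\leq CK^{d/2-k}X_k$. Hence, with $R_1=\delta^{-6}R_0$,
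\[
E(u,\Gamma R_1)\leq C\delta^{4k-3d}\leq C\delta^{k+6}\leq\delta\,2^{-2k}.
\]
Therefore \eqref{H} holds with $2k$ in place of $k$ for the sequence equal to $\min\{K_j,R_1\}$ for $j\leq k$ and to $R_1$ for $k<j\leq2k$. We apply Proposition \ref{sob} to this sequence. With $R=\delta^{-8}R_0$ and $l'=\max\{l,k\}$ we find, for $l\leq2k$,
\[
X_l\leq C_1e^{\Theta}(\delta^{-2}\Gamma)^{l'}K_1\cdots K_kR_1^{l'-k}=C_1\delta^{6k}\eta_0(\Gamma R)^{l'} .
\]
So Proposition \ref{ana} applies with $\eta=\delta^{4d}\eta_0$. It yields $1/r(T)\leq\delta^{-9}(1+J(T))\Gamma(T)R_0$, which is \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here constants may depend on $\theta$. We use Jackson's inequality $E(f,K)\leq C_\theta K^{-\theta}\|f\|_{C^\theta}$, where $C_\theta\geq1$. Fix $T$, put $\Lambda=\Lambda_\theta(T)$ and $Y=M(T)+\frac d2\log\Lambda$, and choose
\[
k=d+2+\Big\lceil\sqrt{\tfrac{2\theta Y}{\log2}}\,\Big\rceil,\qquad \delta=\frac1{C_0k^\nu(1+J(T))},\qquad K_j=\frac{\Lambda}{\Gamma(T)}\Big(\frac{C_\theta2^j}\delta\Big)^{1/\theta}.
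\]
By the definition of $\Lambda$ we have $K_1\geq1$, and \eqref{H} holds. Taking logarithms in \eqref{concl},
\[
\log\frac1{r(T)}\leq\log\Lambda+\frac Y{k-d/2}+\frac{k\log2}{2\theta}+\Big(10+\frac2\theta\Big)\log\frac1\delta+C.
\]
The second and third terms add up to at most $\sqrt{2Y\log2/\theta}+C$. By \eqref{crude} we have $k\leq C(1+J(T))$, so $1/\delta\leq C(1+J(T))^{\nu+1}$. This proves \eqref{new}.

Suppose that \eqref{new} holds with a number $c_*$ in place of $2\log2$. Theorem \ref{sharp} with $a=2$ and $\gamma>\theta$ gives $(\log2/\pi)^2\leq c_*\gamma\log2/(2\pi^2\theta)$. Letting $\gamma\downarrow\theta$ we get $c_*\geq2\log2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Now $\lambda=0$. The first inequality in \eqref{twosided} is Cauchy's estimate, and the second follows from \eqref{new} and \eqref{crude}. If $u$ is bounded, then $M+J\leq Ct$. Statement (ii) and the last assertion of (iv) are then immediate from \eqref{new}, and (iii) follows by letting $\theta\to\infty$ in (ii).

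For the rest we use Theorem \ref{general} with $\delta=(C_0k^\nu)^{-1}$. In case (i), $\sup_tE(u(t),K)\to0$ as $K\to\infty$. For fixed $k$ we can thus choose the $K_j$ independent of $T$. This gives $\limsup T^{-1}\log(1/r(T))\leq C/(k-d/2)$, and we let $k\to\infty$. In case (iv), optimizing $E(u,K)\leq CK^{d/2-j}X_j$ in $j$ gives $E(u(t),K)\leq C\exp(-cK^{1/s})$. We then take $k=d+2+\lceil T\rceil$ and $K_j=Ck^s$.
\end{proof}

Both propositions start from the following energy inequality.

\begin{lemma}\label{energy}
We have $\frac12(X_0^2)'\leq\mu X_0^2$ and, for $N\geq1$,
\begin{multline}\label{en}
\tfrac12(X_N^2)'\leq(\mu+N\lambda)X_N^2+CNX_{N-1}^2\\
+hX_NN!\Big(N\sum_{l=0}^{N-1}C^{N-l}\frac{X_l}{l!}+\sum_{l=2}^NC^{N-l}\Pi_l\Big),
\end{multline}
where
\[
\Pi_l=\sum_{q=2}^lC^qm^{1-q}\sum_{\substack{j_1+\dots+j_q=l\\ j_1,\dots,j_q\geq1}}\Big\|\prod_{i=1}^q\frac{|\nabla^{j_i}u|}{j_i!}\Big\|.
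\]
\end{lemma}

\begin{proof}
Apply $\nabla^N$ to \eqref{eq2} and take the real part of the scalar product with $\nabla^Nu$. The term with $A_0$ vanishes by Plancherel's theorem. For $N=0$ we write $F(t,x,u)=\int_0^1D_wF(t,x,su)u\,ds$ and use \eqref{mu}. For $N\geq1$, the terms $D_wF\,\nabla^Nu-A\nabla^Nu$ contribute at most $\mu X_N^2$.

The terms in which exactly one derivative falls on the symbol $A$ contribute
\[
-N\Re\sum_v\sum_l\big((\partial_{x_l}A)(t,x,D)v,\partial_lv\big)=N\sum_v\Re(Pv,v).
\]
Here $v$ runs over the entries of $\nabla^{N-1}u$, and $P$ has symbol $i\xi\cdot\nabla_xA+\Delta_xA$. We use the sharp G\aa rding inequality for systems (\cite{LN}, \cite[Chapter XVIII]{H}): if $b$ is a matrix symbol in $S^2_{1,0}$ with $\Re b\geq0$, then $\Re(b(x,D)v,v)\geq-C\|v\|_{H^{1/2}}^2$, where $C$ is controlled by finitely many seminorms of $b$. By \eqref{lam} it gives
\[
\Re(Pv,v)\leq\lambda\|\nabla v\|^2+C\|v\|(\|v\|+\|\nabla v\|).
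\]
So these terms contribute at most $N\lambda X_N^2+CNX_{N-1}(X_{N-1}+X_N)$.

By \eqref{symb}, the operator $(\partial_x^\alpha A)(t,x,D):H^1\to L^2$ has norm at most $C^{|\alpha|+1}\alpha!$. The terms with $j\geq2$ derivatives on $A$ therefore have norm at most $\binom NjC^jj!(X_{N-j+1}+X_{N-j})$. They are covered by the first sum in \eqref{en}.

Finally, expand $\nabla^N[F(t,x,u)]$ by the chain rule. Consider the terms in which $N-l$ derivatives act on the variable $x$, and the other $l$ are distributed among $q\geq1$ copies of $u$. By \eqref{F} their sum is bounded pointwise by
\[
\binom Nl C^{N-l+q}(N-l)!\,h\,m^{1-q}\sum_{j_1+\dots+j_q=l}\frac{l!}{j_1!\cdots j_q!}\prod_i|\nabla^{j_i}u| .
\]
The terms with $q\geq2$ give the second sum in \eqref{en}. Those with $q=1$, $l<N$ go into the first sum. So does the term with $l=0$, since $|(\nabla_x^NF)(t,x,u)|\leq C^NN!\,h|u|$.
\end{proof}

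\section{Proof of Proposition \ref{sob}}
The constant $2\log 2$ comes from $\binom kj\leq2^k$. To preserve it we need interpolation inequalities whose constants grow only polynomially in $k$.

Fix $k\geq2$, and write $X\preceq Y$ if $X\leq k^{\nu'}Y$ for some $\nu'$ depending only on $d$. Choose a smooth $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq1+1/k$ and to $0$ for $|\xi|\geq1+2/k$, such that $|\partial^\beta\chi|\leq C_\beta k^{|\beta|}$. Put $S_K=\chi(D/K)$ and $S_\infty=\mathrm{Id}$. Let $\cM g$ be the Hardy--Littlewood maximal function of $|g|$.

\begin{lemma}\label{mult}
Let $f\in H^\infty=\bigcap_sH^s$, $0\leq i,j\leq k$ and $0<K\leq K'<\infty$. Then
\begin{align}
|\nabla^jS_Kf|&\preceq K^{j-i}\cM\nabla^if&&\text{if } i\leq j,\label{m1}\\
|\nabla^j(1-S_K)f|&\preceq K^{j-i}\cM\nabla^if&&\text{if } i>j,\label{m2}\\
|\nabla^j(S_{K'}-S_K)f|&\preceq (K')^{j}E(f,K),\label{m3}\\
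|\nabla^jf|&\preceq\|f\|_{L^\infty}^{1-j/i}(\cM\nabla^if)^{j/i}&&\text{if } i>j.\label{m4}
\end{align}
\end{lemma}

\begin{proof}
By scaling we may take $K=1$ in \eqref{m1} and \eqref{m2}. All tensor-valued symbols and kernels are measured in the Euclidean norm, so the number of their entries plays no role.

In \eqref{m1}, the multiplier acting on $\nabla^if$ is $\xi^{\otimes(j-i)}\chi(\xi)$, up to a unimodular factor. Since $(1+2/k)^k\leq e^2$, its derivatives of order at most $d+1$ are $\preceq1$. Hence its kernel is $\preceq\langle x\rangle^{-d-1}$, which gives \eqref{m1}.

In \eqref{m2}, the multiplier acts by contraction with $b(\xi)=(1-\chi(\xi))|\xi|^{-2i}\xi^{\otimes(i+j)}$. This symbol is supported in $|\xi|\geq1$, and $|\partial^\beta b|\preceq|\xi|^{-1-|\beta|}$ for $|\beta|\leq d+1$. Its dyadic piece at $|\xi|\approx2^l$ has kernel $\preceq2^{-l}2^{ld}\langle2^lx\rangle^{-d-1}$. Summing over $l\geq0$ gives \eqref{m2}.

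The operator $S_{K'}-S_K$ annihilates bounded functions with spectrum in $\{|\xi|\leq K\}$, so \eqref{m3} follows from the first kernel bound with $i=0$. Finally, \eqref{m1} and \eqref{m2} give $|\nabla^jf|\preceq K^j\|f\|_{L^\infty}+K^{j-i}\cM\nabla^if$ for $i>j$. Optimizing in $K$ at each point gives \eqref{m4}.
\end{proof}

Apart from the bound on the constant, \eqref{m4} is contained in \cite{MS}. The next lemma is the key estimate.

\begin{lemma}\label{prod}
There is $\nu_0$ with the following property. Let $0<\delta\leq1/(k+1)$ and $0<K_1\leq\dots\leq K_k$. Let $f\in H^\infty$ satisfy $\|f\|_{L^\infty}\leq m$ and $E(f,K_j)\leq\delta2^{-j}m$ for $1\leq j\leq k$. Put
\[
Q_j=\delta^{-2}K_j,\qquad P_0=1,\quad P_l=Q_1\cdots Q_l,\qquad G=\max_{0\leq l\leq k}P_l^{-1}\cM\nabla^lf .
\]
If $q\geq2$, $j_1,\dots,j_q\geq1$ and $j_1+\dots+j_q=l\leq k$, then
\[
\frac{l!}{j_1!\cdots j_q!}\prod_{i=1}^q|\nabla^{j_i}f|\leq(k^{\nu_0}\delta m)^{q-1}P_l\,G .
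\]
\end{lemma}

\begin{proof}
Fix $x$. We may assume $G=G(x)>0$. For $z>0$ define
\[
w(z)=\max_{0\leq i\leq k}\frac{z^i}{P_i},\qquad \epsilon(z)=\delta m\,2^{-\#\{j:\ \delta Q_j<z\}},\qquad a(z)=\min\Big\{\epsilon(z),\frac G{w(z)}\Big\}.
\]
With $Q_0=0$ and $Q_{k+1}=\infty$, we have $w(z)=z^i/P_i$ for $Q_i\leq z\leq Q_{i+1}$. We claim that
\begin{equation}\label{env}
|\nabla^jf(x)|\preceq\sup_{z>0}z^ja(z),\qquad 1\leq j\leq k-1 .
\end{equation}

Let $z_0=\delta Q_1=K_1/\delta$, so that $a(z_0)=\min\{\delta m,G\}$. By \eqref{m1}, $|\nabla^jS_{z_0}f|\preceq z_0^jG$. Writing $S_{z_0}=S_{K_1}+(S_{z_0}-S_{K_1})$ and using \eqref{m1} and \eqref{m3}, we also get
\[
|\nabla^jS_{z_0}f|\preceq K_1^jm+z_0^j\delta m\leq2z_0^j\delta m .
\]
Hence $|\nabla^jS_{z_0}f(x)|\preceq z_0^ja(z_0)$.

Cut $(z_0,\infty)$ at the points $\delta Q_i$ and $Q_i$. On each piece $\epsilon$ is constant and $G/w$ is a power of $z$. Cutting each piece at most once more, we obtain at most $4k$ intervals $(z',z'')$, each of one of the following two types.
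\begin{itemize}
\item $a(z)=\delta m2^{-i}$, with $i\geq1$ and $z'\geq\delta Q_i\geq K_i$. Then $z''<\infty$, and \eqref{m3} gives $|\nabla^j(S_{z''}-S_{z'})f(x)|\preceq(z'')^j\delta m2^{-i}$.
\item $a(z)=GP_iz^{-i}$, with $0\leq i\leq k$. If $i>j$, then \eqref{m2} gives $|\nabla^j(S_{z''}-S_{z'})f(x)|\preceq GP_i(z')^{j-i}$. If $i\leq j$, then $z''<\infty$ because $i<k$, and \eqref{m1} gives the bound $GP_i(z'')^{j-i}$.
\end{itemize}
In every case the bound is a one-sided limit of $z^ja(z)$. Summing over the intervals proves \eqref{env}.

Next we show that
\begin{equation}\label{weight}
\epsilon(z')\,w(z+z')\leq3\delta m\,w(z),\qquad 0<z'\leq z .
\end{equation}
Choose $i$ with $Q_i\leq z+z'\leq Q_{i+1}$. Then $w(z+z')\leq(1+z'/z)^iw(z)$. If $z'\leq z/k$, we have $(1+z'/z)^i\leq3$ and we are done. Otherwise $\delta Q_i<\delta(k+1)z'\leq z'$. Then $\epsilon(z')\leq\delta m2^{-i}$, while $(1+z'/z)^i\leq2^i$. This proves \eqref{weight}.

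Now let $z_1,\dots,z_q>0$, where by symmetry $z_1$ is the largest. By the multinomial theorem and $q-1$ applications of \eqref{weight},
\[
\frac{l!}{j_1!\cdots j_q!}\prod_iz_i^{j_i}a(z_i)\leq P_l\,w(z_1+\dots+z_q)\frac G{w(z_1)}\prod_{i\geq2}\epsilon(z_i)\leq(3\delta m)^{q-1}P_lG .
\]
Together with \eqref{env} and $q\leq2(q-1)$, this proves the lemma.
\end{proof}

We enlarge $\nu_0$ so that the inequalities of Lemma \ref{mult} also hold with the constant $k^{\nu_0}$.

To prove Proposition \ref{sob}, take $\nu_1=\nu_0+4$ and $C_1$ large, and set
\[
P_l(t)=(\delta^{-2}\Gamma(t))^lK_1\cdots K_l,\qquad Z^2=\sum_{l=0}^k\frac{X_l^2}{P_l^2}.
\]
We apply Lemma \ref{prod} to $u(t)$ and the frequencies $\Gamma(t)K_j$. By the maximal theorem, $\|G\|\leq CkZ$. There are at most $k^q$ choices of $(j_1,\dots,j_q)$, so for $l\leq k$
\[
l!\,\Pi_l\leq CkP_lZ\sum_{q\geq2}(Ck)^q(k^{\nu_0}\delta)^{q-1}\leq Ck^{\nu_0+3}\delta P_lZ .
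\]
Moreover $P_N'=N\lambda P_N$ a.e., and $(N!/l!)P_l\leq(k\delta^2)^{N-l}P_N$ for $l\leq N\leq k$. Lemma \ref{energy} therefore gives
\[
\frac12\Big(\frac{X_N^2}{P_N^2}\Big)'\leq\mu\frac{X_N^2}{P_N^2}+Ck^{\nu_0+3}\delta hZ^2,\qquad 0\leq N\leq k .
\]
Summing over $N$, we get $\frac12(Z^2)'\leq(\mu+Ck^{\nu_1}\delta h)Z^2$. By \eqref{data}, $Z(0)\leq C\sum_l(Ck\delta^2)^l\leq C$. Gronwall's lemma completes the proof. \qed

\section{Proof of Proposition \ref{ana}}
Put $\kappa(t)=\Gamma(t)R\geq1$ and $b(t)=b_0(1+J(t))$, where $b_0=C_2k^{2\nu_0}$. The constants $C$ below do not depend on $C_2$, which will be taken large. We prove by induction that on $[0,T]$
\begin{equation}\label{ind}
X_N\leq\Phi_N:=\eta\,b^{-d/2-1}(b\kappa)^N\frac{N!}{N^{d+2}},\qquad N\geq k .
\end{equation}
For $k\leq N\leq2k$ this follows from the hypothesis, since $N-d/2-1\geq N/2$. Let $N>2k$ and assume \eqref{ind} for the indices $k,\dots,N-1$. Write $\Psi=\Phi_N/N!$. Since $N-d/2-2\geq N/2$, for any given $C$ and for $C_2$ large we have
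\begin{equation}\label{negl}
(Ck^{\nu_0})^N\eta\kappa^N\leq\Psi/b .
\end{equation}

\emph{Bounds in $L^\infty$.} For $1\leq j<k$ we split $u=S_\kappa u+(1-S_\kappa)u$. By \eqref{m1}, the Cauchy--Schwarz inequality and $\eta\kappa^{d/2}\leq1$,
\begin{equation}\label{low}
\|\nabla^ju\|_{L^\infty}\leq k^{\nu_0}\kappa^jm+C\kappa^{j+d/2-2k}X_{2k}\leq Ck^{\nu_0}m\kappa^j .
\end{equation}
For $k\leq j\leq N/2$ we have $j+d<N$, so the inductive hypothesis gives
\[
\|\nabla^ju\|_{L^\infty}\leq C\big((b\kappa)^{d/2}X_j+(b\kappa)^{-d/2}X_{j+d}\big)\leq Cb^{-1}(b\kappa)^j\,j!/j^2 .
\]
Consequently
\begin{equation}\label{Sigma}
\Sigma:=\sum_{1\leq j\leq N/2}\frac{\|\nabla^ju\|_{L^\infty}}{m\,j!\,(b\kappa)^j}\leq\frac{Ck^{\nu_0}}b .
\end{equation}

\emph{The first sum in \eqref{en}.} For $k\leq l<N$ we have
\begin{equation}\label{high}
X_l/l!\leq(N/l)^{d+2}(b\kappa)^{l-N}\Psi ,
\end{equation}
and $N/l\leq2^{N-l}$. For $l<k$ we use $X_l\leq\eta\kappa^k$ and \eqref{negl}. Thus
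\[
\sum_{l<N}C^{N-l}X_l/l!\leq C\Psi/b .
\]
Likewise $X_{N-1}\leq C\Phi_N/b$.

\emph{The second sum in \eqref{en}.} Consider first a product in $\Pi_l$ in which all $j_i<k$. We claim that
\begin{equation}\label{alllow}
\Big\|\prod_i|\nabla^{j_i}u|\Big\|\leq(Ck^{\nu_0})^qm^{q-1}\eta\kappa^{\max\{l,k\}} .
\end{equation}
If $l\leq k$, then by \eqref{m4} the product is at most $k^{\nu_0q}m^{q-1}\cM\nabla^lu$, and \eqref{alllow} follows. If $l>k$, put $H=\cM\nabla^ku/(m\kappa^k)$. By \eqref{m4} and \eqref{low},
\[
|\nabla^ju|\leq Ck^{\nu_0}m\kappa^j\min\{1,H\}^{j/k},\qquad 1\leq j<k .
\]
So the product is at most $(Ck^{\nu_0}m)^q\kappa^lH$, and $\|H\|\leq C\eta/m$. This proves \eqref{alllow}. Since $\Pi_l$ contains at most $2^l$ products, \eqref{negl} shows that all products of this kind together contribute at most $\Psi/b$ to $\sum_lC^{N-l}\Pi_l$.

In the remaining products we may assume, at the cost of a factor $q$, that $j_1$ is the largest index. Then $k\leq j_1<N$, the other indices are at most $N/2$, and $N/j_1\leq qN/l\leq q2^{N-l}$. We estimate the first factor in $L^2$ by \eqref{high}, and the others in $L^\infty$. The total contribution is at most
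\[
\Psi\sum_{l\leq N}\Big(\frac{2^{d+2}C}{b\kappa}\Big)^{N-l}\sum_{q\geq2}q^{d+3}C^q\Sigma^{q-1}\leq Ck^{\nu_0}\Psi/b ,
\]
by \eqref{Sigma}, if $C_2$ is large.

\emph{End of the proof.} Lemma \ref{energy} now gives
\[
\tfrac12(X_N^2)'\leq(\mu+N\lambda)X_N^2+Ck^{\nu_0}\frac{Nh}{b}(X_N^2+\Phi_N^2).
\]
On the other hand, $\Phi_N'/\Phi_N\geq\mu+N\lambda+Nb_0h/(2b)$ a.e. Hence $y=X_N^2/\Phi_N^2$ satisfies
\[
y'\leq\frac{Nh}b\big(2Ck^{\nu_0}(1+y)-b_0y\big)\leq2Ck^{\nu_0}\frac{Nh}b(1-y),
\]
provided $b_0\geq4Ck^{\nu_0}$. By \eqref{data}, \eqref{negl} and $\eta(0)\kappa(0)^N\geq1$ we have $y(0)\leq1$. Therefore $y\leq1$ on $[0,T]$, and \eqref{ind} is proved.

We can now let $N\to\infty$ in \eqref{Sigma}, whose right-hand side is at most $1$. The Taylor series of $u(t)$ at any real point then converges in the complex ball of radius $1/(b(t)\kappa(t))$, and its sum is bounded by $2m(t)$. Since $b\kappa$ is nondecreasing, $r(T)\geq1/(b(T)\kappa(T))$. This is the assertion, with $\nu_2=2\nu_0$. \qed

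\section{Examples and remarks}
We first prove Theorem \ref{sharp}. The system has two main components, each forced by the square of the other. They are amplified in turn, over longer and longer periods. The other seven components generate the required coefficients autonomously. Constants may now depend on $a$, $\gamma$ and $d$.

Put $\beta=\gamma\log2/(2\pi)$ and, for $\Re s>0$,
\[
\tau=s^{1/a},\qquad S_\pm(s)=\beta\tau^{a-1}(1\pm\cos\tau).
\]
Then $S_\pm'=\frac\beta a\big((a-1)\tau^{-1}(1\pm\cos\tau)\mp\sin\tau\big)$. The functions $S_\pm'$, $\cos\tau$ and $\sin\tau$ are bounded in the half-strip $\Re s>1/4$, $|\Im s|<1$. So all their $s$-derivatives are bounded for $s\geq1/2$.

\begin{lemma}\label{ode}
Let $1/2\leq s_0\leq2$, $s_1\geq s_0$, $\tau_1=s_1^{1/a}$ and $\epsilon>0$. Let $h_\pm$ be continuous functions on $[s_0,s_1]$ with
\begin{equation}\label{hpm}
\tfrac12e^{-4S_\pm}\leq h_\pm\leq2e^{-2S_\pm},
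\end{equation}
and consider
\begin{equation}\label{model}
V_\pm'=h_\pm(V_\mp^2-V_\pm),\qquad V_\pm(s_0)=1+\epsilon .
\end{equation}
Then $\min\{V_+,V_-\}$ is increasing, and it tends to $+\infty$ at the blow-up time if there is one. For each $\omega\in(0,1)$ there is $C_\omega\geq1$, independent of $s_0,s_1,\epsilon,h_\pm$, such that:
\begin{enumerate}
\item[(i)] if $\epsilon\leq C_\omega^{-1}(2+\omega)^{-\tau_1/\pi}$, the solution exists on $[s_0,s_1]$ and $V_\pm\leq2$;
\item[(ii)] if $\epsilon\geq(2-\omega)^{-\tau_1/\pi}$ and $\tau_1\geq C_\omega$, it blows up before $s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $U_\pm=V_\pm-1$ satisfy $U_\pm'=h_\pm(2U_\mp+U_\mp^2-U_\pm)$ and stay positive. Their minimum $U$ satisfies a.e.
\begin{equation}\label{min}
U'\geq\min\{h_+,h_-\}(U+U^2).
\end{equation}
Since $U_\pm'\geq-2U_\pm$, both components have a limit in $(0,\infty]$ at a blow-up time. If one limit were finite, the equation would bound the other component too. So both limits are infinite.

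Let $I_j=\{s:|\tau-j\pi|\leq\pi/2\}$. On $I_j$ we call the sign $(-1)^{j+1}$ \emph{active} and the other one \emph{passive}. For the passive sign, $S\geq\beta\tau^{a-1}$ on $I_j$. For the active sign, $S\leq C$ where $|\tau-j\pi|\leq j^{(1-a)/2}$, and this is an $s$-interval of length at least $cj^{(a-1)/2}$. Hence there is a sequence $\epsilon_j\to0$, independent of $h_\pm$, such that
\[
\int_{I_j\cap[s_0,s_1]}h_{\rm passive}\leq\epsilon_j,\qquad \exp\Big(-\int_{I_j}h_{\rm active}\Big)\leq\epsilon_j\quad\text{if }I_j\subset[s_0,s_1].
\]

(i) We work on the largest interval $[s_0,s']\subset[s_0,s_1]$ on which $U_\pm\leq\omega/2$. Let $D_j$ be the maximum of $U_+$ and $U_-$ on this interval up to the end of $I_j$. On $I_j$ the passive component is at most $D_{j-1}+3\epsilon_jD_j$. The equation for the active one then gives
\[
D_j\leq(2+\omega/2)(D_{j-1}+3\epsilon_jD_j).
\]
So $D_j\leq(2+\omega)D_{j-1}$ for $j>j_0(\omega)$, while $D_{j_0}\leq C(\omega)\epsilon$ by Gronwall's lemma. Thus $U_\pm\leq C(\omega)\epsilon(2+\omega)^{\tau_1/\pi}<\omega/2$ if $C_\omega$ is large, and $s'=s_1$.

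(ii) Suppose that the solution exists on $[s_0,s_1)$. Let $\xi_j$ be the value of the active component at the end of $I_j$. On $I_{j+1}$ this component is passive, and stays above $(1-\epsilon_{j+1})\xi_j$. Hence, for $j\geq j_0(\omega)$,
\[
\xi_{j+1}\geq(1-\epsilon_{j+1})^3(2\xi_j+\xi_j^2)\geq\max\{(2-\omega/2)\xi_j,\ \xi_j^2/2\}.
\]
Since $\xi_{j_0}\geq\epsilon$, we have $\xi_{j_1}\geq4$ for some $j_1\leq\vartheta\tau_1/\pi+C(\omega)$, where $\vartheta=\log(2-\omega)/\log(2-\omega/2)<1$. From then on $\xi_{j_1+i}\geq2\cdot2^{2^i}$.

Let $j_2=\lfloor\tau_1/\pi\rfloor-3$. For large $\tau_1$, at the end of $I_{j_2+1}$ we have $U\geq\xi_{j_2}/2\geq\exp(e^{c(\omega)\tau_1})$. The interval $I_{j_2+2}\subset[s_0,s_1)$ has length at least $1$, and on it \eqref{min} gives $U'\geq\exp(-C\tau_1^{a-1})U^2$. For large $\tau_1$ this forces blow-up in $I_{j_2+2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
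\emph{The system.} Let $Q(x)=(1+x\cdot x)^{N_0}$, with $N_0$ a large integer. From now on $s=t+Q(x)$ and $\tau=s^{1/a}$. Define
\begin{gather*}
\phi=e^{1-Q},\qquad b_1=\tau^{-1},\qquad b_2=\tau^{(1-a)/2},\\
z_1=\phi\cos\tau,\qquad z_2=\phi\sin\tau,\qquad f_\pm=\phi\,e^{-\phi S_\pm(s)},\qquad v_\pm=f_\pm f_\mp^2V_\pm,
\end{gather*}
where
\begin{equation}\label{V}
\partial_tV_\pm=f_\pm^3(V_\mp^2-V_\pm),\qquad V_\pm(0,x)=e^{ix_1}\phi(x).
\end{equation}
For real $x$ the region $|V_\pm|\leq1$ is invariant, so the solution of \eqref{V} is global. Put
\[
g_\pm=\tfrac\beta a\big((a-1)b_1(\phi\pm z_1)\mp z_2\big)=\phi S_\pm'(s).
\]
Then $u=(\phi,b_1,b_2,z_1,z_2,f_+,f_-,v_+,v_-)$ is a bounded solution of
\begin{equation}\label{system}
\begin{gathered}
\partial_t\phi=0,\qquad \partial_tb_1=-\tfrac1ab_1^2b_2^2,\qquad \partial_tb_2=\tfrac{1-a}{2a}b_1b_2^3,\\
\partial_tz_1=-\tfrac1ab_2^2z_2,\qquad \partial_tz_2=\tfrac1ab_2^2z_1,\qquad \partial_tf_\pm=-g_\pm f_\pm,\\
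\partial_tv_\pm=-(g_\pm+2g_\mp+f_\pm^3)v_\pm+v_\mp^2 .
\end{gathered}
\end{equation}
This system has the required form.

On a thin strip around $\rd$ we have $|\arg Q|\leq\pi/3$ and $|Q|\geq c\langle \Re x\rangle^{2N_0}$. There $|\phi|\leq e^{1-|Q|/2}$, while $|\cos\tau|,|\sin\tau|\leq\exp(|Q|^{1/a})$ at $t=0$. So, for $N_0$ large, $u_0$ is holomorphic and $O(\langle\Re x\rangle^{-d})$ in the strip. By Cauchy's estimates it satisfies \eqref{data}.

\smallskip
\emph{Upper bound for the radius.} Take $x=(-iy,0,\dots,0)$ with $y>0$ small. Then $1/2\leq Q\leq1$ and $1\leq\phi\leq1.1$. In the variable $s$, \eqref{V} has the form \eqref{hpm}, \eqref{model}, with $\epsilon=e^y\phi-1\geq y$. Fix $\omega\in(0,1)$ and let $t$ be large. By Lemma \ref{ode}(ii) with $s_1=t$, the solution corresponding to $y_1=(2-\omega)^{-t^{1/a}/\pi}$ blows up before time $t$. For $y=0$, instead, $V_\pm\equiv1$.

The life span is lower semicontinuous in $y$. So there is a least $y_*\in(0,y_1]$ whose life span $T_*$ is at most $t$. By holomorphic dependence on parameters, $v_+(t,\cdot)$ continues analytically along the segment $0\leq y<y_*$. For every $\sigma<T_*$, the monotonicity in Lemma \ref{ode} gives
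\[
\liminf_{y\uparrow y_*}V_+(t,-iy,0,\dots,0)\geq\min_\pm V_\pm(\sigma,-iy_*,0,\dots,0),
\]
and the right-hand side tends to $\infty$ as $\sigma\uparrow T_*$. The factor $f_+f_-^2$ is continuous and positive on the closed segment, so $v_+(t,\cdot)$ is unbounded along it. Thus $\rho(t)\leq y_*\leq y_1$. Letting $\omega\to0$ proves the first inequality of the theorem.

\smallskip
\emph{Bounds for the norms.} For real $x$ we have $|\nabla^js|\leq C_js$, and
\[
|\nabla^j(\phi S_\pm)|\leq C_j\langle x\rangle^{C_j}(1+\phi S_\pm).
\]
It follows that $|\nabla^jb_i|\leq C_j\langle x\rangle^{-d}$ and $|\nabla^jz_i|+|\nabla^jf_\pm|\leq C_j\langle x\rangle^{C_j}\phi$, uniformly in $t$. So the first seven components are bounded in every Sobolev space. For the last two we start from
\begin{equation}\label{amp}
f_\pm f_\mp^2\leq\phi^3\exp(-2\beta\phi\tau^{a-1}),\qquad x\in\rd .
\end{equation}

Fix $t\geq0$, $x\in\rd$ and $0<\epsilon\leq1$. With $\phi$ and $\tau$ evaluated at $(t,x)$, put
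\[
\varrho=c_0\langle x\rangle^{-2N_0}(1+\phi\tau^{a-1})^{-1},
\]
and let $\zeta\in\C^d$ satisfy $|\zeta-x|\leq\epsilon\varrho$. For $0\leq\sigma\leq t$, regard $\log f_\pm=1-Q-e^{1-Q}S_\pm(\sigma+Q)$ as a function of $Q$. Within distance $1/2$ of $Q(x)$ its derivative is $O(1+\phi\tau^{a-1})$. So, for $c_0$ small, $\log f_\pm^3(\sigma,\cdot)$ and $\log V_\pm(0,\cdot)$ change by at most $\epsilon/4$ between $x$ and $\zeta$. Hence $h_\pm=\Re f_\pm^3(\sigma,\zeta)$ satisfies
\[
|f_\pm^3(\sigma,\zeta)|\leq e^{\epsilon/4}h_\pm,\qquad e^{-1/2}f_\pm^3(\sigma,x)\leq h_\pm\leq e^{1/4}f_\pm^3(\sigma,x).
\]
Then $W_\pm=e^{\epsilon/4}|V_\pm(\sigma,\zeta)|$ satisfies
\[
W_\pm'\leq h_\pm(W_\mp^2-W_\pm)\quad\text{a.e.},\qquad W_\pm(0)\leq(1+\epsilon)\phi(x).
\]
The system \eqref{model} is cooperative for nonnegative unknowns, so the comparison principle applies.

Fix small $x_0,\omega>0$; constants may now depend on them. If $|x|\geq x_0/2$, we choose $\epsilon$, depending only on $x_0$, so that $(1+\epsilon)\phi(x)\leq1$. Then $W_\pm\leq1$. If $|x|\leq x_0$, then \eqref{hpm} holds and we choose $\epsilon=C_\omega^{-1}(2+\omega)^{-\tau/\pi}$. Then $W_\pm\leq2$ by Lemma \ref{ode}(i). In both cases $v_\pm(t,\cdot)$ is holomorphic in the ball $|\zeta-x|<\epsilon\varrho$, and it is bounded there by a constant times the right-hand side of \eqref{amp}. With $\phi_0=\min_{|x|\leq x_0}\phi$, Cauchy's estimates give, for all $j\geq0$,
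\begin{align*}
|\nabla^jv_\pm|&\leq C_j\phi&&\text{for }|x|\geq x_0/2,\\
|\nabla^jv_\pm|&\leq C_j\exp\big(-2\beta\phi_0t^{1-1/a}\big)(2+2\omega)^{jt^{1/a}/\pi}&&\text{for }|x|\leq x_0 .
\end{align*}
In particular $u\in C^1([0,\infty);H^j)$ for all $j$, by dominated convergence and \eqref{system}. Using a fixed cutoff and interpolating, we get for every $\theta>0$
\[
\|v_\pm(t)\|_{C^\theta\cap H^\theta}\leq C+C\exp\Big(\frac{\theta\log(2+2\omega)}\pi\,t^{1/a}-\frac{\gamma\phi_0\log2}\pi\,t^{1-1/a}\Big).
\]
This is bounded if $a>2$. It is also bounded if $a=2$ and $\theta<\gamma$, provided $x_0$ and $\omega$ are small. For every $a>1$, \eqref{amp} shows that $\|v_\pm(t)\|_{L^\infty}\to0$. Since $\nabla v_\pm$ is bounded on bounded time intervals, uniform equicontinuity follows.

\smallskip
\emph{Bound for $M(t)$.} Apart from $z_2f_\pm$ and $z_2v_\pm$, every monomial in \eqref{system} contains at least two factors among $b_1,b_2,f_\pm,v_\pm$. The exceptional monomials have coefficients $\pm\beta/a$, and they contribute $\pm\beta z_2/a$ to the diagonal of the Jacobian matrix. As $|v_\pm|\leq f_\pm$, we obtain
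\[
\mu(t)\leq\frac\beta a\|z_2(t)\|_{L^\infty}+C\|b_1+b_2+f_++f_-\|_{L^\infty}.
\]
Here $b_1,b_2\to0$ uniformly. From $|\tau-t^{1/a}|\leq Qt^{1/a-1}$ and $\phi Q\leq1$ we get $\|z_2(t)\|_{L^\infty}\leq|\sin t^{1/a}|+o(1)$. From $|S_\pm(t+Q)-S_\pm(t+1)|\leq CQ$ we get
\[
f_\pm\leq C\phi\,e^{-\phi S_\pm(t+1)}\leq\frac C{1+S_\pm(t+1)} .
\]
As $T\to\infty$, the average over $[0,T]$ of the last function tends to $0$, and that of $|\sin t^{1/a}|$ tends to $2/\pi$. Hence $\limsup M(t)/t\leq2\beta/(a\pi)=\gamma\log2/(a\pi^2)$.
\end{proof}

We end with three elementary examples in dimension one.

\begin{example}\rm
Equicontinuity cannot be dropped from Corollary \ref{cor}(i). The system $\partial_t\phi=0$, $\partial_tv=\phi^2v-v^3$ has the bounded solution
\[
\phi=e^{-x^2},\qquad v=x\phi\,e^{\phi^2t}\big(1+x^2(e^{2\phi^2t}-1)\big)^{-1/2}.
\]
Looking at the imaginary axis we find $\rho(t)\leq(e^{2t}-1)^{-1/2}$.
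\end{example}

\begin{example}\rm
The rate $\lambda$ in the definition of $\Lambda_\theta$ cannot be lowered. Consider the following variant of \cite[Example 5.1]{CDN}, with bounded coefficients:
\[
\partial_tu-\sin x\,\partial_xu+u=0,\qquad u_0=(1+x^2)^{-1}.
\]
The solution is $e^{-t}u_0(X(t,x))$, where $X$ is the flow of $X'=\sin X$. It is bounded in $C^1$, and $\lambda=1$, so Theorem \ref{main} gives $\rho(t)\geq ce^{-t-C\sqrt t}$. On the other hand, $X(t,iy)=2i\operatorname{artanh}(e^t\tanh(y/2))$ reaches the pole $i$ of $u_0$ for some $y\leq e^{-t}$. So $\rho(t)\leq e^{-t}$.
\end{example}

\begin{example}\rm
In \cite[Example 5.2]{CDN} the solution $((1+x^2)^{p-1}-t)^{-1/(p-1)}$ of $\partial_tu=u^p/(p-1)$ is shown to have radius $\rho(t)\simeq\sqrt{1-t}$. Here $\Lambda_1(t)\simeq(1-t)^{-1/2}$ and $J(t)\sim|\log(1-t)|$. Thus \eqref{twosided} gives $\rho(t)\geq(1-t)^{1/2+o(1)}$, with the correct exponent.
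\end{example}

\begin{remark}\rm
In \eqref{new} we have shown the sharpness of the power of $\Lambda_1$ in the denominator, of the rate $\lambda$, and of the constant $2\log2$. We do not claim that the power of $1+J$ or the coefficient $d/2$ is optimal. Nor have we tracked the prefactor $c$, so for short times \eqref{new} adds nothing to \eqref{old}.
\end{remark}

\end{document}
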